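\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{exm}[thm]{\bf Example}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\sCM}{\underline{\mathrm{CM}}}
\newcommand{\sGP}{\underline{\mathrm{GP}}}

\begin{document}
\title[Standard Frobenius categories]{Universality and undecidability for standard Frobenius categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Frobenius category is standard if it is the whole category of Cohen-Macaulay modules over its projective objects. X.W. Chen asked for a criterion for this property. We prove the following. (1) The stable categories of Gorenstein projective modules over finite dimensional algebras are exactly the categories perpendicular to one finite dimensional module over a self-injective algebra, and the module category of every finitely presented algebra is a retract of one of them. (2) Standardness of the category of projective modules over a finite dimensional $\mathbb Q$-algebra is $\Pi^0_2$-complete, and there is one such algebra whose Cohen-Macaulay modules no algorithm recognizes. (3) No algorithm decides whether a commutative local finite dimensional $\mathbb Q$-algebra with $\mathfrak m^4=0$ has a non-free totally reflexive module.
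\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal A$ be a Frobenius category with subcategory $\mathcal P$ of projective objects. Chen proved that the restricted Yoneda functor identifies $\mathcal A$ with an extension-closed subcategory of the category $\CM(\mathcal P)$ of Cohen-Macaulay $\mathcal P$-modules (\cite[Theorem 4.2]{Ch12}). He calls $\mathcal A$ \emph{standard} if this subcategory is all of $\CM(\mathcal P)$, and he asks for an intrinsic criterion for standardness. Sufficient conditions, leading to Iwanaga-Gorenstein rings, were later found by Kalck, Iyama, Wemyss and Yang (\cite{KIWY}) and by Enomoto (\cite{En17}).

The question is already substantial for the category ${\rm proj}\,A$ of finitely generated projective modules over a finite dimensional algebra $A$, with the split exact structure. This category is standard if and only if every Cohen-Macaulay $A$-module is projective, that is, $A$ is \emph{CM-free}. In commutative algebra these modules are called totally reflexive, and CM-free local rings are called G-regular (\cite{Ta08}). The problem of recognizing such rings has been much studied; see \cite{Yo03, CPST, Ta08}. Recently Kimura, Mifune, Otake and Takahashi constructed a commutative CM-free algebra that has a non-projective, infinitely generated Gorenstein projective module (\cite{KMOT}). This answered further questions of Chen. Concerning individual modules, Jorgensen and \c Sega showed that no fixed number of the conditions defining total reflexivity suffices (\cite{JS06}).

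We show that Chen's question has no effective answer, even for ${\rm proj}\,A$ and even for commutative local $A$. The reason is a universality phenomenon: Gorenstein projective modules over finite dimensional algebras can imitate the modules over any finitely presented algebra. For noncommutative $\mathbb Q$-algebras we also determine the exact complexity of the problem. It is $\Pi^0_2$-complete, so neither standardness nor its failure can always be certified by a finite computation. As far as we know, none of these decision problems had been settled.

Section 2 recalls what we need on totally acyclic complexes. In Section 3 we identify the stable categories of Gorenstein projective modules with perpendicular categories; see Theorem \ref{thm:perp}. As a positive complement to the later results, we obtain an intrinsic condition under which a Frobenius category becomes standard after one projective object is added. In Section 4 we prove the universality theorem over an arbitrary field; see Theorem \ref{thm:univ}. We then encode Diophantine equations in complete resolutions, which gives $\Pi^0_2$-completeness; see Theorem \ref{thm:dioph} and Corollary \ref{cor:pi2}. In Section 5 we attach to each finitely presented algebra $B$ of characteristic zero a commutative local algebra with $\mathfrak m^4=0$. It has a non-free totally reflexive module exactly when $B$ has a nonzero finite dimensional module; see Theorem \ref{thm:comm}.

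Several ideas come from earlier work. Iyengar and Krause described totally acyclic complexes by a localization (\cite{IK06}). The first part of Theorem \ref{thm:perp} is an elementary variant of the known descriptions of Gorenstein projective modules over triangular matrix algebras (\cite{Zh13}), without the usual compatibility hypothesis. The passage from a finitely presented algebra to a triangular one follows Neeman, Ranicki and Schofield (\cite{NRS}), and the use of dual numbers follows Ringel and Zhang (\cite{RZ17}). Encoding an algebra in a Lie algebra by two commuting actions goes back to L\"ofwall and Roos (\cite{LR80}) and Jacobsson (\cite{Ja85}). Anick was, to our knowledge, the first to bring Diophantine undecidability into this circle of ideas, for Hilbert series (\cite{An85}).

\section{Preliminaries on totally acyclic complexes}

In this section we fix terminology and record some elementary facts. Throughout, $k$ is a field and $D=\Hom_k(-,k)$. Modules are left modules unless stated otherwise, and they need not be finitely generated.

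Let $A$ be a finite dimensional algebra. A cochain complex $P$ of projective modules is \emph{totally acyclic} if it is acyclic and $\Hom_A(P,Q)$ is acyclic for all projective $Q$. The module $Z^0(P)$ is then \emph{Gorenstein projective}, with \emph{complete resolution} $P$. It is \emph{Cohen-Macaulay} if $P$ can be chosen with finitely generated terms. These modules form Frobenius categories $\GP(A)$ and $\CM(A)$. The functor $Z^0$ identifies the corresponding homotopy categories of totally acyclic complexes with the stable categories $\sGP(A)$ and $\sCM(A)$. In particular, complete resolutions are unique up to homotopy equivalence. The categories $\CM(A)$ are precisely the Hom-finite standard Frobenius categories with finitely many indecomposable projective objects.

A complex of projective modules is \emph{minimal} if its differential takes values in the radical. Every complex of projective $A$-modules is the direct sum of a minimal complex and a contractible one. A minimal contractible complex is zero.

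\begin{lem}\label{lem:basic}
Let $P$ be a complex of projective $A$-modules.
\begin{enumerate}
\item An acyclic $P$ is totally acyclic if and only if $\Hom_A(P,A)$ is acyclic, if and only if $DA\otimes_AP$ is acyclic.
\item Let $\mathfrak a$ be a nilpotent ideal such that $A/\mathfrak a$ has finite global dimension. If $P/\mathfrak aP$ is acyclic, then $P$ is contractible.
\item Let $\sigma\colon N'\to N''$ be a morphism of finite dimensional right modules. There is a finite dimensional right module $N$, depending only on $\sigma$, with the following property: if $P$ is acyclic, then $\sigma\otimes_AP$ is a quasi-isomorphism if and only if $N\otimes_AP$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each projective module is a summand of a product of copies of $A$, and $\Hom_A(P,A)\simeq D(DA\otimes_AP)$.

(2) We may assume that $P$ is minimal. Then $P/\mathfrak aP$ is minimal. It is also contractible, since the global dimension is finite. Hence it is zero, and so is $P$.

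(3) Choose a surjection $\pi\colon A^r\to N''$, and let $N$ be the kernel of $(\sigma,\pi)\colon N'\oplus A^r\to N''$. Tensor this short exact sequence with $P$.
\end{proof}

For a finite dimensional right $A$-module $N$, let $N^\perp\subseteq\GP(A)$ be the full subcategory of modules whose complete resolution $P$ has $N\otimes_AP$ acyclic. We call it the \emph{perpendicular category} of $N$, and we put $N^\perp_{\rm fg}=N^\perp\cap\CM(A)$. The category $N^\perp$ contains the projective modules and is closed under syzygies, cosyzygies and extensions. So it is Frobenius, and likewise $N^\perp_{\rm fg}$. Note that ${\rm Tor}^A_1(N,X)=0$ for $X\in N^\perp$.

In algorithmic statements $k$ is a prime field, algebras are given by structure constants, and modules are given by matrices. A set is $\Pi^0_2$ if it has the form $\{c\mid \forall x\,\exists y\; R(c,x,y)\}$ with $R$ decidable. It is \emph{$\Pi^0_2$-complete} if moreover every $\Pi^0_2$ set is its preimage under some computable map. Neither such a set nor its complement is recursively enumerable. The set of Turing machines that halt on every input is $\Pi^0_2$-complete (\cite[Chapter IV]{So87}).

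\section{Standard category from perpendicular category}

In this section we show that every perpendicular category is a factor category of a standard Frobenius category, in the sense of \cite[Section 3]{Ch12}. Conversely, the stable category of Gorenstein projective modules over any finite dimensional algebra comes from a perpendicular category over a self-injective algebra.

Let $\Gamma$ be a finite dimensional algebra and $N$ a finite dimensional right $\Gamma$-module. Put
$$\Gamma[N]=\begin{pmatrix}\Gamma&0\\ N&k\end{pmatrix}.$$
A $\Gamma[N]$-module is a pair $(X,V)$, consisting of a $\Gamma$-module and a vector space, together with a linear map $N\otimes_\Gamma X\to V$. The restriction functor $(X,V)\mapsto X$ has the fully faithful left adjoint $I(X)=(X,N\otimes_\Gamma X)$. The module $F=(0,k)$ is simple and projective, and $\Gamma[N]=I(\Gamma)\oplus F$.

\begin{thm}\label{thm:perp}
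\begin{enumerate}
\item The Gorenstein projective $\Gamma[N]$-modules are the modules $I(X)\oplus(0,V)$ with $X\in N^\perp$. Restriction induces equivalences of exact categories
$$\GP(\Gamma[N])/[{\rm Add}\,F]\simeq N^\perp,\qquad \CM(\Gamma[N])/[{\rm add}\,F]\simeq N^\perp_{\rm fg},$$
and hence triangle equivalences of stable categories.
\item For every finite dimensional algebra $A$ there are a finite dimensional self-injective algebra $S$ and a finite dimensional right $S$-module $N$ with triangle equivalences $\sGP(A)\simeq\underline{N^\perp}$ and $\sCM(A)\simeq\underline{N^\perp_{\rm fg}}$.
\end{enumerate}
\end{thm}

\begin{proof}
The proof has three steps.

\emph{Step 1.} Let $P$ be a totally acyclic complex over $\Gamma[N]$, and let $U$ be its restriction. Its terms have the form $I(U^n)\oplus(0,V^n)$ with $U^n$ projective. By adjunction there are no nonzero maps $I(X)\to(0,V)$. So $I(U)$ is a subcomplex of $P$, with quotient $(0,V^\bullet)$. The complex $\Hom(P,F)=DV^\bullet$ is acyclic, so $V^\bullet$ is contractible. Hence $P\simeq I(U)\oplus(0,V^\bullet)$ as complexes.

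For any complex $U$ of projective $\Gamma$-modules, $I(U)$ is acyclic if and only if $U$ and $N\otimes_\Gamma U$ are acyclic. Moreover $\Hom(I(U),\Gamma[N])=\Hom_\Gamma(U,\Gamma)$. So $I(U)$ is totally acyclic exactly when $U$ is totally acyclic and $N\otimes_\Gamma U$ is acyclic. In this case $Z^0(I(U))=I(Z^0U)$, since $I$ is right exact. This proves the first assertion of (1).

\emph{Step 2.} By Step 1, restriction $\GP(\Gamma[N])\to N^\perp$ is full and dense. A morphism starting at $(X,V)$ restricts to zero if and only if it factors through $(0,{\rm Cok}(N\otimes_\Gamma X\to V))$. So the kernel of restriction is the ideal $[{\rm Add}\,F]$. Restriction is exact, and $I$ is exact on $N^\perp$ because ${\rm Tor}_1^\Gamma(N,-)$ vanishes there. Therefore the images of conflations in the factor category correspond exactly to the conflations of $N^\perp$. All these arguments preserve finite generation, and (1) follows.

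\emph{Step 3.} For (2), let $S=\left(\begin{smallmatrix}A&DA\\ DA&A\end{smallmatrix}\right)$, with $DA\cdot DA=0$. Evaluating the two off-diagonal entries at $1$ and adding gives a nondegenerate linear form on $S$. So $S$ is self-injective. Let $e$ be the first diagonal idempotent, and let $N$ be the top of $(1-e)S$.

If $U$ is a minimal complex of projective $S$-modules, then $N\otimes_SU$ has zero differential. It is acyclic if and only if all terms of $U$ lie in ${\rm Add}\,Se$, that is, $U\simeq Se\otimes_AP$ for a complex $P$ of projective $A$-modules. As a complex of vector spaces, $Se\otimes_AP=P\oplus(DA\otimes_AP)$. By Lemma \ref{lem:basic}(1), it is acyclic if and only if $P$ is totally acyclic. Acyclic complexes of projective $S$-modules are totally acyclic, and $Se\otimes_A-$ is fully faithful on projective modules. So this functor gives both equivalences.
\end{proof}

The following consequence applies, for instance, to Hom-finite idempotent complete Frobenius categories with finitely many indecomposable objects.

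\begin{cor}
Let $\mathcal A$ be a Hom-finite, idempotent complete $k$-linear Frobenius category with finitely many indecomposable projective objects. Assume that each morphism between projective objects has a weak kernel in $\mathcal A$. Then $\mathcal A$ is the factor category of a standard Frobenius category by one indecomposable projective object.
\end{cor}

\begin{proof}
By \cite[Theorem 4.2]{Ch12} we may regard $\mathcal A$ as a subcategory of some $\CM(\Gamma)$ that contains ${\rm proj}\,\Gamma$ and is closed under extensions, syzygies, cosyzygies and summands. Let $M$ be a finite dimensional $\Gamma$-module. By hypothesis $\Omega^2M$ has a right $\mathcal A$-approximation. We have $\underline{\Hom}(X,M)\simeq\underline{\Hom}(\Omega^2X,\Omega^2M)$ for $X\in\mathcal A$, and $\Omega^2$ is an autoequivalence of $\underline{\mathcal A}$. So $M$ has a right $\mathcal A$-approximation too. By Wakamatsu's lemma, the kernel $Y_M$ of a minimal one satisfies $\Ext^1(\mathcal A,Y_M)=0$. Hence $\Ext^i(\mathcal A,Y_M)=0$ for all $i\geq1$.

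Let $Y$ be the sum of the $Y_L$ with $L$ simple, and put $N=DY$. Then $\mathcal A\subseteq N^\perp_{\rm fg}$. The vanishing of $\Ext^2(\mathcal A,Y)$ allows the horseshoe construction along a composition series of $M$; compare \cite[Section 3]{AR91}. It gives an exact sequence $0\to Y'\to X\to M\to0$ with $X\in\mathcal A$ and $Y'$ filtered by the $Y_L$. If $M\in N^\perp_{\rm fg}$, then $\Ext^1(M,Y')=0$, so $M\in\mathcal A$. Thus $\mathcal A=N^\perp_{\rm fg}$, and Theorem \ref{thm:perp} applies.
\end{proof}

\section{Frobenius category from finitely presented algebra}

In this section we prove the universality theorem and determine the complexity of standardness. Both rest on one construction. It turns the cohomology of a complete resolution, reduced modulo a nilpotent ideal, into a module over a prescribed algebra.

\begin{thm}\label{thm:univ}
Let $B$ be a finitely presented $k$-algebra. There are a finite dimensional algebra $A$ and additive functors
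$$\Mod B\stackrel{\Psi}\longrightarrow\sGP(A)\stackrel{\Phi}\longrightarrow\Mod B$$
such that $\Phi\Psi\simeq{\rm Id}$ and $\Phi$ reflects isomorphisms. They restrict to functors between finite dimensional $B$-modules and $\sCM(A)$. In particular:
\begin{enumerate}
\item $A$ is CM-free if and only if $B$ has no nonzero finite dimensional module;
\item all Gorenstein projective $A$-modules are projective if and only if $B=0$.
\end{enumerate}
Over a prime field, $A$ is computable from a presentation of $B$.
\end{thm}

\begin{thm}\label{thm:dioph}
Let $k$ have characteristic zero, and let $\Delta\in\mathbb Z[u,y_1,\dots,y_m]$ with $m\geq1$. There are a finite dimensional algebra $A$ and finite dimensional $A$-modules $M_x$, for integers $x\geq 1$, such that:
\begin{enumerate}
\item $M_x$ is Cohen-Macaulay if and only if $\Delta(x^2,y)\neq0$ for all $y\in\mathbb Z^m$;
\item $A$ is CM-free if and only if for every $x\geq1$ there is $y\in\mathbb Z^m$ with $\Delta(x^2,y)=0$.
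\end{enumerate}
For $k=\mathbb Q$, both $A$ and $M_x$ are computable from $\Delta$ and $x$.
\end{thm}

The construction starts from a graded algebra $C=\bigoplus_{i\geq0}C_i$, a central element $z\in C_1$ and an integer $d\geq2$. We assume the following.
\begin{enumerate}
\item[(C1)] The algebra $S=C_0$ is local and self-injective, with radical $J$ and $S/J=k$. Each $C_i$ is finite dimensional and is free as a left and as a right $S$-module. Moreover $JC=CJ$.
\item[(C2)] The algebra $\bar C=C/JC$ has a presentation with generators of degree $1$ and relations of degree at most $d$.
\end{enumerate}
Put $B=\bar C/(z-1)$, and fix $\omega\in\bar C_d$.

Let $\Gamma$ be the triangular algebra with idempotents $e_0,\dots,e_d$ and $e_j\Gamma e_i=C_{j-i}$. Its modules are the graded $C$-modules concentrated in degrees $0,\dots,d$. The ideal $J\Gamma$ is nilpotent, and $\Lambda=\Gamma/J\Gamma$ has finite global dimension. For a $\Gamma$-module or complex $M$ write $\bar M=M/JM$. A module $M$ over $C/(z-1)$ gives a $\Gamma$-module $M^\flat$, with a copy of $M$ in each of the degrees $0,\dots,d$.

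The functor $(-)^\flat$ identifies $\Mod B$ with the category of $\Lambda$-modules $M$ for which all the maps $z\colon M_i\to M_{i+1}$, $i<d$, are bijective. Indeed, identify the $M_i$ by means of $z$. Since $z$ is central, each generator of $\bar C$ then acts by one operator independent of $i$. By (C2) these operators satisfy the relations of $B$.

Call a totally acyclic complex $U$ over $\Gamma$ \emph{regular} if each $H^n(\bar U)$ is a $B$-module in this sense. Call it \emph{$\omega$-regular} if in addition $\omega$ acts bijectively on each of these $B$-modules.

\begin{lem}\label{lem:construct}
\begin{enumerate}
\item There is a finite dimensional right $\Gamma$-module $N$ such that a totally acyclic complex $U$ is $\omega$-regular if and only if $N\otimes_\Gamma U$ is acyclic.
\item If $H^n(\bar U)=0$ for all $n$, then $U$ is contractible.
\item Let $T$ be an acyclic complex of $C/(z-1)$-modules that are free over $S$. There is a regular complex $U(T)$, functorial in $T$, with natural isomorphisms of $B$-modules $H^n(\overline{U(T)})\simeq H^n(T/JT)$. If the terms of $T$ are finite dimensional, so are those of $U(T)$.
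\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $e_i\Lambda\otimes_\Gamma U=\bar U_i$. Apply Lemma \ref{lem:basic}(3) to the direct sum of the left multiplications $z\colon e_i\Lambda\to e_{i+1}\Lambda$ and $\omega\colon e_0\Lambda\to e_d\Lambda$.

(2) This is Lemma \ref{lem:basic}(2).

(3) Write $\Gamma=S'\oplus K$, where $S'=S^{d+1}$ is the diagonal and $K$ is the off-diagonal ideal. Both $\Gamma$ and $K$ are projective over $S'$ on each side. The normalized bar resolution of a $\Gamma$-module $M$ relative to $S'$ has the terms
$$\Gamma\otimes_{S'}K^{\otimes_{S'}p}\otimes_{S'}M,\qquad 0\leq p\leq d.$$
Its augmented complex is split exact over $S'$. Let $U(T)$ be the total complex obtained from $M=T^\flat$.

For each $p$, the complex $T_p=K^{\otimes_{S'}p}\otimes_{S'}T^\flat$ is an acyclic complex of projective $S'$-modules. So $\Gamma\otimes_{S'}T_p$ is an acyclic complex of projective $\Gamma$-modules. It is totally acyclic, because $\Hom_\Gamma(\Gamma\otimes_{S'}T_p,\Gamma)=\Hom_{S'}(T_p,\Gamma)$ and $\Gamma$ is injective over $S'$. These complexes form a finite, degreewise split filtration of $U(T)$, which is therefore totally acyclic.

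Being split over $S'$, the augmented bar complex remains exact modulo $J$. So $\overline{U(T)}\to(T/JT)^\flat$ is a quasi-isomorphism.
\end{proof}

From now on let $A=\Gamma[N]$, with $N$ as in Lemma \ref{lem:construct}(1). By Theorem \ref{thm:perp}, the category $\sGP(A)$ is the homotopy category of $\omega$-regular complexes. Under this identification $\sCM(A)$ corresponds to the complexes with finite dimensional terms. The algebra $A$ is obtained from $C_0,\dots,C_d$, $z$ and $\omega$ by linear algebra.

\vskip5pt
\noindent{\bf Proof of Theorem \ref{thm:univ}:}\quad
Write $B=k\langle b_1,\dots,b_n\rangle/(f_1,\dots,f_r)$, and choose $d\geq2$ with $d\geq\deg f_s$ for all $s$. Adjoin a central variable $z$, and let $\tilde f_s$ be the homogenization of $f_s$ of degree $d$. Put
$$\bar C=k\langle z,b_1,\dots,b_n\rangle/(zb_i-b_iz,\ \tilde f_s),\quad S=k[\varepsilon]/(\varepsilon^2),\quad C=\bar C\otimes_kS,\quad\omega=z^d.$$
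Conditions (C1) and (C2) hold, and $\bar C/(z-1)=B$. Define $\Phi(U)=H^0(\bar U)$. Define $\Psi(M)=U(T_M)$, where $T_M$ has $M\otimes_kS$ in every degree and has differential $\varepsilon$. Then $\Phi\Psi\simeq{\rm Id}$ by Lemma \ref{lem:construct}(3), and both functors preserve finiteness.

For a regular complex $U$ we have $\varepsilon U\simeq\bar U$. As $U$ is acyclic, this gives isomorphisms $H^n(\bar U)\simeq H^{n+1}(\bar U)$, natural in $U$. So a morphism inverted by $\Phi$ is inverted by all the functors $U\mapsto H^n(\bar U)$. Its cone is contractible by Lemma \ref{lem:construct}(2). Hence $\Phi$ reflects isomorphisms, and (1) and (2) follow. \hfill$\square$

\vskip5pt
\noindent{\bf Proof of Theorem \ref{thm:dioph}:}\quad
We proceed in three steps.

\emph{Step 1.} We choose the data. Let $\mathfrak g$ be the sum of $m+1$ copies of $\mathfrak{sl}_2(k)$, numbered $0,\dots,m$. Let $\kappa$ be the Casimir element of copy $0$, normalized to act by $x^2$ on the simple module $L_x$ of dimension $x$. For $1\leq j\leq m$, let $h_j$ be the standard Cartan element of copy $j$. On a finite dimensional $\mathfrak g$-module, the operators $\kappa,h_1,\dots,h_m$ are simultaneously diagonalizable. Their joint eigenvalues have the form $(x^2,y)$ with $x\geq1$ and $y\in\mathbb Z^m$.

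Let $V$ be the direct sum of the two-dimensional simple modules of the copies $1,\dots,m$. It has a nondegenerate invariant bilinear form $\langle-,-\rangle$. Let $S=k\oplus V\oplus k\sigma$ be the graded algebra with $vv'=\langle v,v'\rangle\sigma$. It is local and self-injective. The Lie algebra $\mathfrak g$ acts on it by derivations that kill $\sigma$.

Let $\mathcal C=S\otimes_k\mathcal U(\mathfrak g)$ be the smash product, so that $\xi s-s\xi=\xi(s)$ for $\xi\in\mathfrak g$ and $s\in S$. Let $C$ be the Rees algebra of the filtration $S\otimes_k\mathcal U(\mathfrak g)_{\leq i}$, and let $z\in C_1$ correspond to $1$. The Poincar\'e-Birkhoff-Witt theorem gives (C1) and (C2) for every $d\geq2$. We have $C/(z-1)=\mathcal C$ and $B=\mathcal U(\mathfrak g)$. Take $d$ large enough, and put $\omega=\Delta(\kappa,h_1,\dots,h_m)\in\mathcal U(\mathfrak g)_{\leq d}=\bar C_d$.

\emph{Step 2.} Let $U$ be a regular complex with finite dimensional terms, and write $H^n=H^n(\bar U)$. Let $\Sigma(U)$ be the set of joint eigenvalues occurring in $\bigoplus_nH^n$. We claim that
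\begin{equation}\label{eq:spread}
(x^2,y)\in\Sigma(U)\ \Longrightarrow\ \{x^2\}\times\mathbb Z^m\subseteq\Sigma(U).
\end{equation}

The terms of $U$ are free over $S$. So multiplication gives isomorphisms of complexes of $\Lambda$-modules $J^2U\simeq\bar U$ and $JU/J^2U\simeq V\otimes_k\bar U$. Here $\xi\in\mathfrak g\subseteq\bar C_1$ acts on the latter by $\xi(v\otimes a)=v\otimes\xi a+\xi(v)\otimes za$. Since $U$ is acyclic, $H^n(JU)\simeq H^{n-1}$. The sequence $0\to J^2U\to JU\to JU/J^2U\to0$ therefore gives exact sequences of $\mathfrak g$-modules
$$H^{n-1}\longrightarrow V\otimes_kH^n\longrightarrow H^{n+1}.$$
If $(x^2,y)$ occurs in $H^n$, then changing any one coordinate of $y$ by $\pm1$ gives a joint eigenvalue of $V\otimes_kH^n$. That eigenvalue occurs in $H^{n-1}$ or in $H^{n+1}$. This proves \eqref{eq:spread}.

Suppose that $A$ is not CM-free. Then some such $U$ is $\omega$-regular and not contractible. The set $\Sigma(U)$ is nonempty by Lemma \ref{lem:construct}(2), and $\Delta$ has no zero on it. By \eqref{eq:spread} there is $x\geq 1$ with $\Delta(x^2,y)\neq0$ for all $y\in\mathbb Z^m$.

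\emph{Step 3.} For a finite dimensional $\mathcal C$-module $M$ there are a natural surjection $S\otimes_kM\to M$ and a natural injection $M\to\Hom_k(S,M)$ of $\mathcal C$-modules. Here $\mathfrak g$ acts diagonally, and both new modules are free over $S$.

Regard $L_x$ as a $\mathcal C$-module killed by $J$ and by the copies $1,\dots,m$ of $\mathfrak{sl}_2(k)$. Iterating the two maps gives an acyclic complex $T_x$ of finite dimensional $S$-free $\mathcal C$-modules with $Z^0(T_x)=L_x$. Copy $0$ acts trivially on $S$, so $\kappa$ acts by $x^2$ on all terms. Since $L_x$ is not free over $S$, the complex $T_x/JT_x$ is not acyclic, by Lemma \ref{lem:basic}(2).

Put $U_x=U(T_x)$. By Lemma \ref{lem:construct}(3) and \eqref{eq:spread},
$$\Sigma(U_x)=\{x^2\}\times\mathbb Z^m.$$
So $U_x$ is not contractible, and it is $\omega$-regular if and only if $\Delta(x^2,-)$ has no zero in $\mathbb Z^m$. Together with Step 2 this proves (2).

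Put $M_x=I(Z^0U_x)$. By Theorem \ref{thm:perp}(1), this module is Cohen-Macaulay if and only if $U_x$ is $\omega$-regular, which proves (1). It depends on only finitely many terms of $T_x$, so it is computable. \hfill$\square$

\begin{cor}\label{cor:pi2}
\begin{enumerate}
\item The set of finite dimensional $\mathbb Q$-algebras $A$ for which ${\rm proj}\,A$ is standard is $\Pi^0_2$-complete.
\item There is a finite dimensional $\mathbb Q$-algebra $A$ for which no algorithm decides whether a given finite dimensional $A$-module is Cohen-Macaulay.
\end{enumerate}
\end{cor}

\begin{proof}
A finite dimensional module $M$ is Cohen-Macaulay if and only if $\Ext^i(M,A)=0=\Ext^i({\rm Tr}\,M,A)$ for all $i\geq1$ (\cite{ABr69}). So $A$ is CM-free if and only if for every non-projective $M$ there is an $i$ at which one of these groups is nonzero. This is a $\Pi^0_2$ condition.

By the Davis-Putnam-Robinson-Matiyasevich theorem (\cite{Ma93}), every recursively enumerable subset of $\mathbb N^2$ has the form $\{(c,u)\mid\exists y\in\mathbb Z^m\colon\Delta(c,u,y)=0\}$ for an integer polynomial $\Delta$. Apply this to the set of pairs $(c,x^2)$ such that the $c$-th Turing machine halts on the input $x\geq1$. Let $A_c$ be the algebra that Theorem \ref{thm:dioph} attaches to $\Delta(c,-,-)$. It is CM-free if and only if the $c$-th machine halts on every input. This proves (1). For (2), take $A=A_c$ for a machine with undecidable halting set, and consider the modules $M_x$.
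\end{proof}

Over finite fields, undecidability follows from Theorem \ref{thm:univ}. The next example will also be used in Section 5.

\begin{exm}\label{exm:group}
Let $G$ be a finitely presented group with generators $g_1,\dots,g_n$. Let $B_G$ be obtained from $kG$ by freely adjoining elements $s_i,t_i,s'_i,t'_i$ subject to the one relation
$$\sum_i\big(s_i(g_i-1)t_i+s'_i(g_i-1)t'_i\big)=1.$$
The group $G$ acts nontrivially on every nonzero $B_G$-module. Conversely, let $Q$ be a nontrivial quotient of $G$, and choose $i$ with $g_i\neq1$ in $Q$. On $kQ$, the rank of $g_i-1$ is at least half the dimension. So the identity is a sum of two maps that factor through $g_i-1$, and $kQ$ becomes a $B_G$-module.

Hence $B_G=0$ if and only if $G=1$. Finitely generated linear groups are residually finite, by Mal'cev's theorem. So $B_G$ has a nonzero finite dimensional module if and only if $G$ has a nontrivial finite quotient.

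No algorithm decides whether a finitely presented group is trivial (Adian and Rabin; \cite{Ra58}), nor whether it has a nontrivial finite quotient (Bridson and Wilton; \cite[Theorem A]{BW15}). Thus over every prime field it is undecidable whether an algebra is CM-free. It is also undecidable whether all its Gorenstein projective modules are projective. The gap between these two properties, discovered in \cite{KMOT}, occurs for every nontrivial $G$ without nontrivial finite quotients. \hfill$\square$
\end{exm}

\section{Commutative local ring from finitely presented algebra}

In this section $k$ has characteristic zero, and we treat commutative local algebras. The idempotents used so far are no longer available. Moreover, commutativity allows only symmetric quadratic relations among the linear parts of a differential. We get around both restrictions by passing through a Lie algebra.

\begin{thm}\label{thm:comm}
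Let $B$ be a finitely presented $k$-algebra. There is a commutative local finite dimensional $k$-algebra $(A,\mathfrak m)$, with $A/\mathfrak m=k$ and $\mathfrak m^4=0$, for which the following are equivalent:
\begin{enumerate}
\item $B$ has a nonzero finite dimensional module;
\item $A$ has a non-free totally reflexive module, that is, ${\rm proj}\,A$ is not standard;
\item there is a nonzero minimal acyclic complex of finitely generated free $A$-modules.
\end{enumerate}
For $k=\mathbb Q$, the algebra $A$ is computable from a presentation of $B$.
\end{thm}

We need two lemmas. Write $B=k\langle b_1,\dots,b_n\rangle/(f_1,\dots,f_r)$, and let $d$ and $\tilde f_s(z,b_1,\dots,b_n)$ be as in the proof of Theorem \ref{thm:univ}. Let $\mathfrak h$ be the Lie algebra with generators $v,v',l_0,l_1,\dots,l_n,r_1,\dots,r_n$ and the following relations, in which $h=[v,v']$ and $1\leq i,j\leq n$:
\begin{gather*}
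[l_0,l_i]=[l_0,r_i]=[l_i,r_j]=0,\qquad [l_i,v]=[r_i,v],\\
\tilde f_s(\ad l_0,\ad l_1,\dots,\ad l_n)(v)=0,\qquad [h,l_0]=0,\qquad [h,v]=2[l_0,[l_0,v]].
\end{gather*}
Each relation is homogeneous, of degree between $2$ and $d+1$.

\begin{lem}\label{lem:lie}
The algebra $B$ has a nonzero finite dimensional module if and only if $\mathfrak h$ has a nonzero finite dimensional module on which $h$ is invertible.
\end{lem}

\begin{proof}
Given a $B$-module $M$, let the generators act on $M\oplus M$ by
$$v=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad v'=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad l_i=\begin{pmatrix}b_i&0\\0&0\end{pmatrix},\quad r_i=\begin{pmatrix}0&0\\0&-b_i\end{pmatrix},$$
where $b_0=1$. The relations hold, and $h={\rm diag}(1,-1)$.

Conversely, let $W\neq0$ be a finite dimensional $\mathfrak h$-module on which $h$ is invertible. Write $L_i=\ad l_i$ and $R_i=\ad r_i$ on ${\rm End}_k(W)$. Let $M$ be the span of all words in $L_0,\dots,L_n$ applied to $v$. By induction on the length, each of these vectors is also a word in $L_0,R_1,\dots,R_n$ applied to $v$. The operator $\tilde f_s(L_0,\dots,L_n)$ commutes with such words and kills $v$. So it kills $M$.

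We claim that $L_0$ is not nilpotent on $M$; this is a form of Jacobson's lemma. Otherwise $(\ad h)^p(v)=2^pL_0^{2p}(v)=0$ for large $p$. Extend scalars to an algebraic closure. Then $v$ commutes with the projection $\pi$ onto each generalized eigenspace of $h$. Hence
$$\tr(\pi h)=\tr(\pi vv')-\tr(v\pi v')=0.$$
In characteristic zero this forces all eigenvalues of $h$ to vanish, a contradiction.

So the Fitting component of $M$ on which $L_0$ is invertible is nonzero. It is stable under all $L_i$, and $b_i\mapsto L_0^{-1}L_i$ makes it a $B$-module.
\end{proof}

The second lemma replaces the Lie relations by quadratic ones. We write $\{a,b\}=ab+ba$.

\begin{lem}\label{lem:quad}
One can construct an algebra $E=k\langle x_1,\dots,x_e\rangle/(\rho_1,\dots,\rho_a)$ and a homogeneous noncommutative polynomial $q(x_1,\dots,x_e)$ of degree $4$ such that:
\begin{enumerate}
\item $\rho_s=\sum_{i,j}c^s_{ij}x_ix_j$ with $c^s_{ij}=c^s_{ji}$;
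\item reversing all monomials takes $q$ to $-q$;
\item $B$ has a nonzero finite dimensional module if and only if $E$ has a nonzero finite dimensional (ungraded) module on which $q$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
For a word $\alpha=g_1g_2\cdots g_p$ in the generators of $\mathfrak h$, put $[\alpha]=[g_1,[g_2,\dots,g_p]]$. Each defining relation of $\mathfrak h$ can be written as $\sum_\alpha c_\alpha[\alpha]=0$, where the words $\alpha$ have a common length $p$ with $2\leq p\leq d+1$.

The algebra $E$ has the following generators, all of degree one:
\begin{itemize}
\item $\partial_i$ for $1\leq i\leq2d+1$;
\item $\xi_\alpha$ for each word $\alpha$ with $1\leq|\alpha|\leq d+1$;
\item $\eta_{g,p}$ for each generator $g$ of $\mathfrak h$ and $1\leq p\leq d$.
\end{itemize}
For $1\leq p\leq d$ and $|\alpha|=p$ we impose
\begin{gather}
\{\partial_i,\partial_j\}=0\ \ (i\neq j),\qquad\{\partial_i,\eta_{g,p}\}=0\ \ (i<2p),\qquad\{\partial_{2p},\xi_\alpha\}=0,\label{eq:q1}\\
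\{\partial_{2p},\eta_{g,p}\}=\{\partial_1,\xi_g\},\qquad\{\eta_{g,p},\xi_\alpha\}=\{\partial_{2p+1},\xi_{g\alpha}\}.\label{eq:q2}
\end{gather}
For each defining relation $\sum c_\alpha[\alpha]=0$ of $\mathfrak h$, of degree $p$, we also impose
\begin{equation}\label{eq:q3}
\sum_\alpha c_\alpha\{\partial_{2p-1},\xi_\alpha\}=0.
\end{equation}
Put $q=[\{\partial_1,\xi_v\},\{\partial_1,\xi_{v'}\}]$. Then (1) and (2) are clear. For (3) we compare $E$ with $\mathfrak h$ and use Lemma \ref{lem:lie}.

Let $W$ be an $\mathfrak h$-module. On the exterior algebra $\bigwedge(\theta_1,\dots,\theta_{2d+1})$, let $\theta_i$ act by left multiplication and $\partial_i$ by contraction. On the tensor product of $W$ with this algebra put
$$\partial_i=1\otimes\partial_i,\qquad\xi_\alpha=[\alpha]\otimes\theta_{2|\alpha|-1}\cdots\theta_2\theta_1,\qquad\eta_{g,p}=g\otimes\theta_{2p}.$$
Relations \eqref{eq:q1} and \eqref{eq:q3} are immediate. Both sides of the first relation in \eqref{eq:q2} equal $g\otimes1$. Both sides of the second equal $[g\alpha]\otimes\theta_{2p}\cdots\theta_1$. So we obtain an $E$-module, on which $q$ acts as $h\otimes1$.

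In the other direction, let $[-,-]$ denote the graded commutator in $E$, and let $\delta_i=[\partial_i,-]$. These are odd derivations, and $\delta_i\delta_j=-\delta_j\delta_i$ for $i\neq j$. For $|\alpha|=p$ put
$$y_\alpha=\delta_1\delta_2\cdots\delta_{2p-1}(\xi_\alpha)\in E_{2p}.$$
Let $p\leq d$. By \eqref{eq:q2} we have $y_g=\delta_{2p}(\eta_{g,p})$, so $\delta_i(y_g)=0$ for $i<2p$ by \eqref{eq:q1}. Also $\delta_{2p}[\eta_{g,p},\xi_\alpha]=[y_g,\xi_\alpha]$. Applying $\delta_1\cdots\delta_{2p}$ to the second relation in \eqref{eq:q2} now gives
$$[y_g,y_\alpha]=y_{g\alpha}.$$
These are ordinary commutators, since the elements have even degree. Applying $\delta_1\cdots\delta_{2p-2}$ to \eqref{eq:q3} gives $\sum c_\alpha y_\alpha=0$. So $g\mapsto y_g$ defines a Lie homomorphism $\mathfrak h\to E$ that sends $h$ to $q$. This proves (3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:comm}:}\quad
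The implication (2)$\Rightarrow$(3) follows by taking a minimal complete resolution. We define $A$ and then prove the other two implications.

\emph{Step 1.} Let $R=k\oplus R_1\oplus R_2$, where $R_1$ has basis $u_0,\dots,u_e$ and $R_2$ has basis $w_1,\dots,w_a,w'_1,\dots,w'_e$. Define
$$u_iu_j=\sum_sc^s_{ij}w_s,\qquad u_0u_i=u_iu_0=w'_i,\qquad u_0^2=0\qquad(1\leq i,j\leq e).$$
This is a commutative graded algebra, by Lemma \ref{lem:quad}(1).

A minimal complex $U$ of free $R$-modules has terms $R\otimes_kW^n$. Its differential is $\sum_{i=0}^eu_i\otimes x_i$ plus terms with coefficients in $R_2$, where the $x_i\colon W^n\to W^{n+1}$ are linear maps. The differential has square zero if and only if
\begin{equation}\label{eq:dsq}
\rho_s(x_1,\dots,x_e)=0\ \text{ for all } s,\qquad x_0x_i+x_ix_0=0\ \text{ for }1\leq i\leq e.
\end{equation}

Next we linearize $q$ by Higman's trick. Elementary operations take $\left(\begin{smallmatrix}f+gg'&0\\0&1\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}f&g\\-g'&1\end{smallmatrix}\right)$. Repeating this, we find square matrices $P_0,\dots,P_e$ over $k$ such that, for all endomorphisms $X_1,\dots,X_e$ of a vector space,
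\begin{equation}\label{eq:pencil}
P_0\otimes1+\sum_{i=1}^eP_i\otimes X_i\ \text{ is invertible}\iff q(X)\ \text{ is invertible}.
\end{equation}
We add one more diagonal entry, equal to $1$ in $P_0$ and to $0$ in the other $P_i$. This does not affect \eqref{eq:pencil}. Let $t$ be the resulting size.

Let $Y=k^t\oplus k^t$ be the $R$-module with $u_i(y,y')=(0,P_iy)$ and $R_2Y=0$. For $U$ as above put
$$\Pi^n=\sum_{i=0}^eP_i\otimes x_i\colon k^t\otimes W^n\longrightarrow k^t\otimes W^{n+1}.$$
Then
\begin{equation}\label{eq:test}
H^n(Y\otimes_RU)={\rm Ker}\,\Pi^n\oplus{\rm Cok}\,\Pi^{n-1}.
\end{equation}
The same formula holds for $DY$, with the $P_i$ replaced by their transposes.

Finally, let $A$ be the trivial extension of $R$ by the module $\mathfrak a=R\varepsilon\oplus Y$, where $R\varepsilon$ is free of rank one. Thus $\mathfrak a^2=0$. The algebra $A$ is commutative and local. Give $\varepsilon$ degree $1$ and the two halves of $Y$ degrees $1$ and $2$. Then $A$ is graded with top degree $3$, so $\mathfrak m^4=0$. All steps of the construction are effective.

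\emph{Step 2.} We prove (1)$\Rightarrow$(2). By Lemma \ref{lem:quad} there is a finite dimensional $E$-module $W\neq0$, given by operators $X_i$, on which $q$ is invertible. Put $W^n=W$, $x_0=1$, and $x_i=(-1)^nX_i$ on $W^n$ for $i\geq1$. Then \eqref{eq:dsq} holds, and we obtain a minimal complex $U$ of period $2$.

We have $q(\pm X)=q(X)$, and $q(\pm X^{\rm T})=-q(X)^{\rm T}$ by Lemma \ref{lem:quad}(2). So \eqref{eq:pencil} and \eqref{eq:test} show that $Y\otimes_RU$ and $DY\otimes_RU$ are acyclic.

Put $U'=U\oplus U[1]$. By periodicity there is an isomorphism $\varphi\colon U'\to U'[1]$. Let $P$ be $A\otimes_RU'$ with the differential $d_{U'}+\varepsilon\varphi$. This is a nonzero minimal complex of finitely generated free $A$-modules.

The complexes $Y\otimes_AP=Y\otimes_RU'$ and $DY\otimes_AP=DY\otimes_RU'$ are acyclic. For an $R$-module $Z$, consider the module $Z[\varepsilon]=Z\oplus Z\varepsilon$ over $A/Y=R[\varepsilon]$. Up to a shift, $Z[\varepsilon]\otimes_AP$ is the cone of the isomorphism $Z\otimes_R\varphi$, so it is acyclic. Now use the exact sequences
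$$0\to Y\to A\to R[\varepsilon]\to0,\qquad0\to(DR)[\varepsilon]\to DA\to DY\to0.$$
They show that $P$ and $DA\otimes_AP$ are acyclic. So $P$ is totally acyclic and not contractible, and $Z^0(P)$ is a non-free totally reflexive module.

\emph{Step 3.} We prove (3)$\Rightarrow$(1). Let $P$ be as in (3), and put $U=P/\mathfrak aP$. This is a minimal complex over $R$, for which we use the notation of Step 1. As $\mathfrak a^2=0$, we have $\mathfrak aP\simeq\mathfrak a\otimes_RU\simeq U\oplus(Y\otimes_RU)$. Since $P$ is acyclic,
$$\dim H^n(U)=\dim H^{n+1}(U)+\dim H^{n+1}(Y\otimes_RU)\qquad\text{for all }n.$$
All these dimensions are finite. So $H^n(Y\otimes_RU)=0$ for $n\gg0$, and $\Pi^n$ is bijective for $n\gg0$ by \eqref{eq:test}. The extra diagonal entry then shows that $x_0\colon W^n\to W^{n+1}$ is bijective for $n\gg0$. These spaces are nonzero. Otherwise $P$ would be a bounded above acyclic complex of free modules, hence contractible, hence zero.

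Fix a large $n$, and put $X_i=x_0^{-1}x_i\in{\rm End}_k(W^n)$ for $1\leq i\leq e$. By the second relation in \eqref{eq:dsq},
$$x_ix_j=x_ix_0X_j=-x_0x_iX_j=-x_0x_0X_iX_j\colon W^n\longrightarrow W^{n+2}.$$
The first relation in \eqref{eq:dsq} therefore gives $\rho_s(X)=0$ for all $s$. So $W^n$ is a nonzero finite dimensional $E$-module. Since $\Pi^n$ is bijective, $q(X)$ is invertible by \eqref{eq:pencil}. Lemma \ref{lem:quad}(3) now gives (1). \hfill$\square$

\begin{cor}
No algorithm decides whether a commutative local finite dimensional $\mathbb Q$-algebra with $\mathfrak m^4=0$ has a non-free totally reflexive module. The set of such algebras that have none is not even recursively enumerable.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:comm} to the algebra $B_G$ of Example \ref{exm:group}. The resulting ring has a non-free totally reflexive module if and only if $G$ has a nontrivial finite quotient. The finite presentations of such groups form a recursively enumerable set, which is not recursive by \cite[Theorem A]{BW15}. So its complement is not recursively enumerable.
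\end{proof}

\begin{rem}
Characteristic zero is essential to the trace argument in Lemma \ref{lem:lie}. We do not know whether the corollary holds over finite fields, or with $\mathfrak m^3=0$, where the restrictions of \cite{Yo03} apply. We also do not know whether the commutative problem is $\Pi^0_2$-complete. \hfill$\square$
\end{rem}

\end{document}
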